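\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ub}{\overline{u}}
\newcommand{\rb}{\overline{r}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of global stability for \\ anisotropic systems of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Anderson's global stability theorem for two coupled quasilinear wave equations in $2+1$ dimensions whose light cones meet transversally, and we recover his decay rates. Decay comes from one linear estimate, proved by integrating Poisson's formula along the rays through the spacetime origin. The same estimate handles every term of the nonlinearity, with no case analysis of the intersecting cones. Transversality is used only to show that one function on the circle is integrable.
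\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}
This paper concerns small solutions of wave equations that have different light cones. For positive constants $\lambda_1$ and $\lambda_2$, set
\[
\Box = -\partial_t^2 + \partial_x^2 + \partial_y^2, \qquad \Box' = -\partial_t^2 + \lambda_1^{-2} \partial_x^2 + \lambda_2^{-2} \partial_y^2 .
\]
Motivated by birefringence in crystals, Anderson \cite{And23} proved that the trivial solution of
\begin{equation} \label{eq:model}
\begin{aligned}
\Box \psi + (\partial_t \phi)^2 (\partial_t \psi) (\partial_t^2 \psi) &= (\partial_t \phi) (\partial_t \psi)^2 + (\partial_t \psi) (\partial_t \phi)^2 + (\partial_t \psi)^4, \\
\Box' \phi + (\partial_t \psi)^2 (\partial_t \phi) (\partial_t^2 \phi) &= (\partial_t \psi) (\partial_t \phi)^2 + (\partial_t \phi) (\partial_t \psi)^2 + (\partial_t \phi)^4
\end{aligned}
\end{equation}
is globally asymptotically stable under small, smooth, compactly supported perturbations when $\frac14 \le \lambda_1^2 \le \frac12$ and $2 \le \lambda_2^2 \le 4$. Cubic terms are critical in two space dimensions, so the energy estimate needs the linear decay rate $t^{-1/2}$ with no loss. On the other hand, rotations and boosts are not available as commutators. Only the translations and the scaling field $S = t \partial_t + x \partial_x + y \partial_y$ remain.

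We give a new proof of this theorem. It has three ingredients.
\begin{enumerate}
\item Poisson's formula, written as an integral over the rays through the origin. When it is differentiated in this form, the only derivative that falls on the source is $S$.
\item An elementary integral over the set of rays. It converges because the two cones are nowhere tangent.
\item A standard bootstrap argument, in which the highest energy is allowed to grow slowly.
\end{enumerate}
The first two give the linear estimate, Proposition~\ref{prop:decay} in Section~\ref{sec:decay}. The third is carried out in Section~\ref{sec:anisotropic}, which contains the main result, Theorem~\ref{thm:main}. Apart from Poisson's formula and the local theory of hyperbolic systems, the proof is self-contained.

\subsection{Nonlinear wave equations and earlier work} \label{sec:history}
Klainerman's vector field method \cite{Kl85} derives decay from the Lorentz and scaling symmetries of $\Box$. Klainerman--Sideris \cite{KlaSid96} dispensed with the boosts, and used $S$ to gain a power of the distance to the light cone. An older approach estimates the fundamental solution directly in weighted $L^\infty$ norms. It goes back to John \cite{Joh79} and, in two dimensions, to Glassey \cite{Gla81}. Estimates of this kind were applied to two dimensional systems with several speeds by Kovalyov \cite{Kov89} and Hoshiga--Kubo \cite{HosKub04}, among others. In those systems all of the cones are round.

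Less is known without rotational symmetry. Liess \cite{Lie89,Lie91} proved decay, and global existence for nonlinearities of high order, for the equations of crystal optics. Wang \cite{Wan23} used Fourier methods to treat a quadratic system in $3+1$ dimensions with tangent cones and a null structure. Klainerman--Wang \cite{KlaWan25} derived decay estimates from $S$ and the translations alone, and used them to give simple proofs of global existence for cubic semilinear systems in $3+1$ dimensions. Their work is close to ours in spirit, but cubic terms are not critical in that dimension, and a small loss of decay can be tolerated there.

To our knowledge, the only earlier proof for \eqref{eq:model} is the one in \cite{And23}. It obtains decay by testing the solution against free waves and applying a duality argument. The resulting error integrals are estimated term by term, in many regions determined by the two forward cones and one backward cone.

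We keep several ideas from \cite{And23}: the weights in the pointwise estimate, the interpolation between this estimate and a slowly growing energy, and the observation that $S$ is transversal to the backward cone, so that a derivative of the kernel can be traded for $S$ acting on the source. We use none of its lemmas. Hyperbolic polar coordinates are also a familiar tool for wave equations; see, for example, Tataru \cite{Tat01}. Our contribution is Proposition~\ref{prop:decay} and its proof, which replace the duality argument and all of the analysis by regions.

\subsection{Proving decay by integrating along rays} \label{sec:idea}
Let $u$ and $\ub$ measure the distance to the forward cones of $\Box$ and $\Box'$. We expect $\partial \psi$ to have size $t^{-1/2} u^{-3/2}$, and $\partial \phi$ to have size $t^{-1/2} \ub^{-3/2}$. Each term in the equation for $\psi$ contains a factor $\partial \psi$. The remaining factors either include $\partial \phi$ or are at least three in number. Since $|\ub| \lesssim t$, in both cases the term is bounded by
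\[
t^{-3/2} u^{-1} |\ub|^{-1/2} .
\]
We have discarded some decay in order to obtain a bound that is \emph{homogeneous}, of degree $-3$. Its dependence on $\ub$ then matters only for the direction of a ray through the origin. Each such ray inside the cone leaves the past of a given point exactly once, and the integral along it is bounded by a Beta integral. What remains is an integral over directions, in which the backward cone appears only through a weak angular singularity.

\subsection{Application to anisotropic systems} \label{sec:rough}
The linear estimate leads to the following result, which is stated precisely in Section~\ref{sec:anisotropic}.

\begin{theorem}[informal statement]
If $\lambda_1 \ne 1$ and $\lambda_2 \ne 1$, then small compactly supported data for \eqref{eq:model} give global solutions. These solutions decay like $t^{-1/2}$ and scatter to free waves.
\end{theorem}

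\section{Decay estimates} \label{sec:decay}

\subsection{Notation and coordinates} \label{sec:notation}
Throughout the paper, $\lambda_1, \lambda_2 \in (0,\infty) \setminus \{1\}$ and $0 < \delta \le \frac{1}{10}$ are fixed. We write $\partial = (\partial_t, \partial_x, \partial_y)$, and $(r,\theta)$ are polar coordinates on the slice $\Sigma_t$ of constant time. We set
\[
c(\theta) = (\lambda_1^2 \cos^2 \theta + \lambda_2^2 \sin^2 \theta)^{1/2}, \qquad \rb = c(\theta) r, \qquad u = t - r, \qquad \ub = t - \rb .
\]
In the open cone $\cone = \{ u > 0 \}$ we set $\rho = (t^2 - r^2)^{1/2}$, so that $t u \le \rho^2 \le 2 t u$. The rays in $\cone$ are parametrized by the hyperbolic plane $\Hy = \{ \rho = 1 \} \subset \cone$, whose points are
\[
\eta = (\cosh R, \, \sinh R \cos \theta, \, \sinh R \sin \theta), \qquad R \ge 0 .
\]
Its metric is $dR^2 + \sinh^2 R \, d\theta^2$, and its area element is $d\eta = \sinh R \, dR \, d\theta$. Lebesgue measure at the point $\sigma \eta$ is $\sigma^2 \, d\sigma \, d\eta$.

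Given $X \in \cone$ with polar coordinates $(t,r,\theta_0)$ and given $\eta \in \Hy$, let $\ell$ be the hyperbolic distance from $X / \rho(X)$ to $\eta$. Thus
\begin{equation} \label{eq:cosh}
\rho(X) \cosh \ell = t \cosh R - r \sinh R \cos (\theta - \theta_0).
\end{equation}
For $0 < z < 1$ we also set
\begin{equation} \label{eq:Y}
Y = z \rho(X) e^{-\ell} \eta .
\end{equation}
When $t$, $u$ and $\rho$ appear without an argument in Sections~\ref{sec:formula}--\ref{sec:linear}, they are evaluated at $X$, unless they are part of a function evaluated at another point.

\subsection{A representation formula} \label{sec:formula}
\begin{lemma} \label{lem:formula}
Let $v$ be smooth on $\{ t \le T \}$ and supported in $\{ u \ge 1 \}$, and let $F = \Box v$. For almost every $X \in \cone$ with $t < T$,
\begin{equation} \label{eq:gradient}
\rho u \, |\partial v(X)| \le C \int_\Hy \int_0^1 \left[ \big( \rho^3 |F| + \rho^3 |S F| \big) (Y) + \frac{(\rho^3 |F|)(Y)}{e^{2 \ell} - 1} \right] \frac{dz \, d\eta}{z \sqrt{(1 - z)(1 - z e^{-2 \ell})}} .
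\end{equation}
\end{lemma}

\begin{proof}
Poisson's formula states that $v(X)$ is the integral of $-F(Y) / (2 \pi \rho(X - Y))$ over all $Y \in X - \cone$. Write $Y = \sigma \eta$. By \eqref{eq:cosh}, the Minkowski square of $X - \sigma \eta$ is
\[
\rho^2 - 2 \rho \sigma \cosh \ell + \sigma^2 = (\rho - \sigma e^{\ell})(\rho - \sigma e^{-\ell}).
\]
As $\sigma$ increases from $0$, the point $X - \sigma \eta$ leaves the convex set $\cone$ at the first root $\sigma = \rho e^{-\ell}$, and it does not return. Substituting $\sigma = z \rho e^{-\ell}$ and setting $H = \rho^3 F$, we obtain
\begin{equation} \label{eq:poisson}
v(X) = -\frac{1}{2 \pi \rho} \int_\Hy \int_0^1 \frac{H(Y) \, dz \, d\eta}{z \sqrt{(1 - z)(1 - z e^{-2 \ell})}},
\end{equation}
with $Y$ as in \eqref{eq:Y}.

The right side depends on $X$ only through $\rho$ and $\ell$. We have $|\partial \log \rho| = (t^2 + r^2)^{1/2} / \rho^2 \le 1/u$. The point $X / \rho$ has coordinates $(R_0, \theta_0)$ on $\Hy$, where $R_0 = \frac12 \log \frac{t + r}{t - r}$ and $\sinh R_0 = r / \rho$. Since the distance to $\eta$ is $1$-Lipschitz on $\Hy$, almost everywhere we have
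\[
|\partial \ell| \le |\partial R_0| + \sinh R_0 \, |\partial \theta_0| \le \frac{\sqrt2}{u} + \frac{1}{\rho} \le \frac{3}{u} .
\]
For fixed $z$ and $\eta$, the point $Y$ stays on one ray as $X$ varies. Derivatives in $X$ therefore satisfy
\[
\partial \big[ H(Y) \big] = (S H)(Y) \, \partial (\log \rho - \ell), \qquad \left| \partial \log (1 - z e^{-2 \ell})^{-1/2} \right| \le \frac{|\partial \ell|}{e^{2 \ell} - 1} .
\]
Because $S H = \rho^3 (S F + 3 F)$, differentiating \eqref{eq:poisson} gives \eqref{eq:gradient}.

To justify the differentiation, let $X$ range over a compact set. The integrand in \eqref{eq:poisson} is Lipschitz in $X$ for each $(z,\eta)$. By the support assumption, it vanishes unless $\eta$ lies in a fixed compact set and $z$ is bounded away from $0$. Its gradient is $O\big( (1 + \ell^{-5/4}) (1 - z)^{-3/4} \big)$, and the integral of this bound is uniformly finite. By Fubini's theorem, we may differentiate under the integral in the sense of distributions.
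\end{proof}

\subsection{Estimates on the geometry} \label{sec:geometry}
The first lemma contains all that we need to know about the backward cone from $X$.

\begin{lemma} \label{lem:backward}
With $\vartheta = \theta - \theta_0$, we have
\[
u(Y) \le z u, \qquad \rho(Y) \le \frac{4 z u}{\cosh R \, \sin^2 \vartheta}, \qquad \tanh \ell \ge \tanh R \, |\sin \vartheta| .
\]
\end{lemma}

\begin{proof}
The point $X - Y/z$ lies on the boundary of $\cone$. The triangle inequality then gives $u(Y/z) \le u(X)$, which is the first bound.

The right side of \eqref{eq:cosh} is at least $t \cosh R \, (1 - |\cos \vartheta|) \ge \frac12 t \cosh R \sin^2 \vartheta$. The second bound follows, because $\rho(Y) = z \rho e^{-\ell} \le z \rho^2 / (\rho \cosh \ell)$ and $\rho^2 \le 2 t u$.

Finally, apply the boost in the direction $\theta_0$ that takes $X / \rho$ to $(1,0,0)$. The spatial part of the image of $\eta$ has length $\sinh \ell$, and its component perpendicular to the boost is still $\sinh R \sin \vartheta$. Hence $\sinh \ell \ge \sinh R \, |\sin \vartheta|$. The third bound now follows from $\coth^2 = 1 + \sinh^{-2}$.
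\end{proof}

The second lemma concerns the two forward cones. It is the only place where we use that $\lambda_1 \ne 1$ and $\lambda_2 \ne 1$.

\begin{lemma} \label{lem:transversal}
The function $|1 - c(\theta)|^{-3/4}$ is integrable on the circle. Moreover, uniformly in $\theta_0$,
\begin{equation} \label{eq:directions}
\int_\Hy \left| \frac{u(\eta)}{\ub(\eta)} \right|^{1/2} \frac{d\eta}{(\sinh R)^{\delta} \, |\sin (\theta - \theta_0)|^{3 \delta}} \le C .
\end{equation}
\end{lemma}

\begin{proof}
We have $1 - c^2 = (1 - \lambda_1^2) \cos^2 \theta + (1 - \lambda_2^2) \sin^2 \theta$. If this vanishes at $\theta$, then $\lambda_1 \ne \lambda_2$ and $\sin \theta \cos \theta \ne 0$. Its derivative $2 (\lambda_1^2 - \lambda_2^2) \sin \theta \cos \theta$ is then nonzero. So $1 - c$ has only simple zeros, which proves the first claim.

Set $w = e^R$ and $\kappa = (1 - c)/(1 + c) \in (-1,1)$. Since $u(\eta) = e^{-R}$ and $\ub(\eta) = \cosh R - c \sinh R$, we have $\ub(\eta) / u(\eta) = \frac12 (1 + c)(1 + \kappa w^2)$. Also, $(\sinh R)^{1 - \delta} dR \le w^{-\delta} dw$. For $\kappa \neq 0$, the integral in $R$ is therefore at most a constant multiple of
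\[
\int_0^\infty \frac{w^{-\delta} \, dw}{|1 + \kappa w^2|^{1/2}} = |\kappa|^{-\frac{1 - \delta}{2}} \int_0^\infty \frac{w^{-\delta} \, dw}{|1 \pm w^2|^{1/2}} \le C |1 - c(\theta)|^{-1/2} .
\]
For the integral in $\theta$, Young's inequality gives
\[
|1 - c|^{-1/2} |\sin (\theta - \theta_0)|^{-3 \delta} \le |1 - c|^{-3/4} + |\sin (\theta - \theta_0)|^{-9 \delta} .
\]
Both terms are integrable, since $9 \delta < 1$.
\end{proof}

\subsection{The linear estimate} \label{sec:linear}
\begin{proposition} \label{prop:decay}
Let $v$ be smooth on $\{ t \le T \}$ and supported in $\{ u \ge 1 \}$. Suppose that $F = \Box v$ satisfies
\begin{equation} \label{eq:hyp}
\rho^3 |F| \le B u^{\delta} \qquad \text{and} \qquad \rho^3 \big( |F| + |S F| \big) \le B \rho^{\delta} \left| \frac{u}{\ub} \right|^{1/2}
\end{equation}
at every point of its support. Then, in $\cone \cap \{ t \le T \}$,
\[
|\partial v| \le C B \, t^{-1/2} u^{-3/2 + \delta},
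\]
where $C$ depends only on $\lambda_1$, $\lambda_2$ and $\delta$.
\end{proposition}

\begin{proof}
We estimate the right side of \eqref{eq:gradient}. The ratio $u / \ub$ is constant along rays. By \eqref{eq:hyp} and the first two bounds of Lemma~\ref{lem:backward}, the expression in square brackets is at most
\[
C B z^{\delta} u^{\delta} \left[ \left| \frac{u(\eta)}{\ub(\eta)} \right|^{1/2} \frac{1}{(\cosh R)^{\delta} \, |\sin \vartheta|^{2 \delta}} + \frac{1}{e^{2 \ell} - 1} \right].
\]
Next, $1 - z e^{-2 \ell}$ is at least $1 - z$, and it is also at least $\tanh \ell$. Hence
\[
\int_0^1 \frac{z^{\delta} \, dz}{z \sqrt{(1 - z)(1 - z e^{-2 \ell})}} \le \frac{1}{(\tanh \ell)^{\delta}} \int_0^1 z^{\delta - 1} (1 - z)^{\delta - 1} \, dz \le \frac{C}{(\tanh \ell)^{\delta}} .
\]
Using the third bound of Lemma~\ref{lem:backward} in the first term, we arrive at
\[
\rho u \, |\partial v(X)| \le C B u^{\delta} \left[ \int_\Hy \left| \frac{u(\eta)}{\ub(\eta)} \right|^{1/2} \frac{d\eta}{(\sinh R)^{\delta} \, |\sin \vartheta|^{3 \delta}} + \int_\Hy \frac{d\eta}{(e^{2 \ell} - 1) (\tanh \ell)^{\delta}} \right].
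\]
The first integral is \eqref{eq:directions}. In polar coordinates on $\Hy$ centered at $X / \rho$, the second equals $\pi \int_0^\infty e^{-\ell} (\tanh \ell)^{-\delta} d\ell$, which is finite. Since $\rho^2 \ge t u$, the estimate holds almost everywhere, and then everywhere by continuity.
\end{proof}

\section{Anisotropic systems of wave equations} \label{sec:anisotropic}
We now consider the system
\begin{equation} \label{eq:system}
\Box \psi + a \, \partial_t^2 \psi = P, \qquad \Box' \phi + a' \, \partial_t^2 \phi = P',
\end{equation}
where $a$, $P$, $a'$ and $P'$ are real polynomials in the components of $\partial \psi$ and $\partial \phi$. We impose the following null condition, which \eqref{eq:model} satisfies.
\begin{enumerate}
\item[(N)] Every monomial of $a$ or $P$ has degree at least three and contains a factor $\partial \psi$. Every cubic monomial of $P$ also contains a factor $\partial \phi$. The same holds for $a'$ and $P'$ with $\psi$ and $\phi$ interchanged.
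\end{enumerate}
Let $\Gamma$ denote any of $\partial_t$, $\partial_x$, $\partial_y$ and $S$, and let $\Gamma^\alpha$ denote a word of length $|\alpha|$ in these fields. We write $|f|_k = \sum_{|\alpha| \le k} |\Gamma^\alpha f|$ and $\langle u \rangle = 1 + |u|$.

\begin{theorem} \label{thm:main}
Let $\lambda_1, \lambda_2 \in (0,\infty) \setminus \{1\}$, and assume \textup{(N)}. Fix $L > 0$, $0 < \delta \le \frac{1}{10}$ and an integer $N \ge 8 + 48 / \delta$, and set $M = \lfloor 3N/4 \rfloor$. There exist $\epsilon_0 > 0$ and $C$ with the following property. Suppose that $(\psi, \partial_t \psi, \phi, \partial_t \phi)|_{t = 0} = (\psi_0, \psi_1, \phi_0, \phi_1)$ are smooth and supported in $\{ r \le L \}$, with
\[
\Vert \psi_0 \Vert_{H^{N + 1}} + \Vert \psi_1 \Vert_{H^N} + \Vert \phi_0 \Vert_{H^{N + 1}} + \Vert \phi_1 \Vert_{H^N} \le \epsilon \le \epsilon_0 .
\]
Then \eqref{eq:system} has a unique smooth solution for all $t \ge 0$, and
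\begin{gather}
\big\Vert |\partial \psi|_N + |\partial \phi|_N \big\Vert_{L^2 (\Sigma_t)} \le C \epsilon (1 + t)^{C \epsilon^2}, \qquad \big\Vert |\partial \psi|_M + |\partial \phi|_M \big\Vert_{L^2 (\Sigma_t)} \le C \epsilon, \label{eq:energies} \\
\langle u \rangle^{3/2 - \delta} |\partial \psi|_M + \langle \ub \rangle^{3/2 - \delta} |\partial \phi|_M \le C \epsilon (1 + t)^{-1/2} . \label{eq:pointwise}
\end{gather}
Moreover, there are solutions of $\Box \psi_+ = 0$ and $\Box' \phi_+ = 0$ such that $\partial (\psi - \psi_+)$ and $\partial (\phi - \phi_+)$ tend to $0$ in $H^M (\Sigma_t)$ as $t \to \infty$.
\end{theorem}

We add three remarks on the statement.
\begin{enumerate}
\item The main theorem of \cite{And23} follows by applying this to \eqref{eq:model} with $L = \delta = \frac{1}{10}$ and $N = N_0 = 488$. The resulting $\epsilon_0$ serves for every $N \ge N_0$, because the Sobolev norms increase with $N$. The rate in \eqref{eq:pointwise} and the number of vector fields are those of the bootstrap argument in \cite{And23}.
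\item We allow all $\lambda_1, \lambda_2 \ne 1$, and arbitrary first derivatives in the nonlinearity. Both extensions were anticipated in the remarks of \cite{And23}.
\item As in \cite{And23}, we need compactly supported data, and we do not treat tangent cones. Our argument uses the explicit fundamental solution, whereas the method of \cite{And23} needs only decay rates for free waves.
\end{enumerate}

\subsection{Setup and local theory} \label{sec:setup}
From now on, $C$ may depend on the system and on $L$, $\delta$ and $N$, but not on $\epsilon$ or on the length of the time interval. We always take $\epsilon$ small in terms of these quantities.

We translate time so that the data are posed at $t_0 = 1 + L \max(1, \lambda_1, \lambda_2)$. This changes $S$ by a multiple of $\partial_t$ and changes the weights by bounded factors, so it does not affect the statement. The change of variables $(x,y) \mapsto (\lambda_1 x, \lambda_2 y)$ turns $\Box'$ into $\Box$, replaces $\lambda_i$ by $1 / \lambda_i$, interchanges $u$ and $\ub$, and preserves $S$ and (N). Thus every estimate for $\psi$ has a counterpart for $\phi$, and we write out only the former. We set
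\[
E(t) = \big\Vert |\partial \psi|_N + |\partial \phi|_N \big\Vert_{L^2 (\Sigma_t)} .
\]

Where $|a|, |a'| < 1$, the equations \eqref{eq:system} form a quasilinear symmetric hyperbolic system for $U = (\partial \psi, \partial \phi)$. We use the following standard facts about such systems (see \cite{Kat75} and \cite[Chapter 2]{Maj84}). For small $\epsilon$, there is a unique smooth solution on $[t_0, t_0 + 2]$, and it satisfies $\Vert U \Vert_{H^N (\Sigma_t)} \le C \epsilon$ there. It continues as a smooth solution for as long as $|a|, |a'| \le \frac12$ and $U$ and $\partial U$ remain bounded.

On any compact interval of existence, (N) shows that $|\Box \psi|$ is bounded by a multiple of $|\partial \psi|$. The energy inequality in backward cones and Gronwall's inequality then show that the support of $\psi$ spreads with speed at most one. By the choice of $t_0$,
\begin{equation} \label{eq:support}
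\operatorname{supp} \psi \subset \{ u \ge 1 \}, \qquad \operatorname{supp} \phi \subset \{ \ub \ge 1 \} .
\end{equation}
Using the equations to express time derivatives through spatial ones, and then Sobolev embedding and the compact support, we also have
\begin{equation} \label{eq:local}
E(t) + |\psi|_{N - 2} + |\phi|_{N - 2} \le C \epsilon \qquad \text{for } t_0 \le t \le t_0 + 1 .
\end{equation}

Since $[\partial, S] = \partial$, the quantities $|\partial f|_k$ and $\sum_{|\alpha| \le k} |\partial \Gamma^\alpha f|$ are comparable. Since $\Box S = (S + 2) \Box$, we have
\begin{equation} \label{eq:commuted}
\Box \Gamma^\alpha \psi = \widehat{\Gamma}^\alpha \big( P - a \, \partial_t^2 \psi \big),
\end{equation}
where $\widehat{\Gamma}^\alpha$ is the word $\Gamma^\alpha$ with each $S$ replaced by $S + 2$. The right side is a linear combination of products of factors $\Gamma^\beta \partial \psi$ and $\Gamma^\beta \partial \phi$. We call $|\beta|$ the \emph{order} of such a factor, so that $\partial_t^2 \psi$ has order one. The order of a product is the sum of the orders of its factors.

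\subsection{The bootstrap assumption} \label{sec:bootstrap}
We define
\[
A_k (T) = \sup_{t_0 \le t \le T} \, \sup_{\Sigma_t} \; t^{1/2} \left( \langle u \rangle^{3/2 - \delta} |\partial \psi|_k + \langle \ub \rangle^{3/2 - \delta} |\partial \phi|_k \right).
\]
This is continuous in $T$, and $A_M (t_0 + 1) \le C \epsilon$ by \eqref{eq:local}. We assume that the solution exists up to some $T \ge t_0 + 1$, and that
\begin{equation} \label{eq:bootstrap}
A_M (T) \le \epsilon^{1/2} .
\end{equation}
In particular, $|a|, |a'| \le \frac12$. Our goal is to improve \eqref{eq:bootstrap} to $A_M (T) \le C \epsilon$. We first bound the energy.

\begin{lemma} \label{lem:energy}
Let $A = A_M (T)$. For $t_0 \le t \le T$, we have $E(t) \le C \epsilon \, t^{C A^2}$.
\end{lemma}

\begin{proof}
Let $|\alpha| \le N$ and $f = \Gamma^\alpha \psi$. By \eqref{eq:commuted}, the function $G = \Box f + a \, \partial_t^2 f$ is a linear combination of products of order at most $N + 1$. Each has at least three factors. Each factor has order at most $N$, because the one term with a factor of order $N + 1$ has been cancelled. All factors but one have order at most $(N + 1)/2 \le M$, and so are bounded by $A t^{-1/2}$. Therefore $\Vert G \Vert_{L^2 (\Sigma_t)} \le C A^2 t^{-1} E(t)$. Similarly, $|\partial_t a| \le C A^2 t^{-1}$. We insert these bounds into the identity
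\[
\frac{d}{dt} \int_{\Sigma_t} \Big( (1 - a) (\partial_t f)^2 + (\partial_x f)^2 + (\partial_y f)^2 \Big) = -\int_{\Sigma_t} \Big( 2 G \, \partial_t f + (\partial_t a) (\partial_t f)^2 \Big).
\]
Summing over $\alpha$ and adding the same estimate for $\phi$ gives
\[
E(t)^2 \le C \epsilon^2 + C A^2 \int_{t_0}^t E(s)^2 \, \frac{ds}{s} .
\]
Gronwall's inequality completes the proof.
\end{proof}

Interpolation now controls two more vector fields pointwise, with a small loss.

\begin{lemma} \label{lem:interpolation}
For $t_0 + 1 \le t \le T$, we have $A_{M + 2} (t) \le C \epsilon^{1/2} t^{\delta / 2}$.
\end{lemma}

\begin{proof}
Write $A_k = A_k (t)$. We may assume that the solution is not zero. By \eqref{eq:support}, the weights in $A_k$ are at most $C t^2$ on the supports. Sobolev embedding and Lemma~\ref{lem:energy} then give $A_{N - 2} \le C \epsilon t^3$.

We use the usual proof of Landau's inequality. Let $h_0 = \frac12 \log (1 + 1/t_0)$ and $0 < h \le h_0$. From any point of the slab $[t_0, t] \times \R^2$, the flow of any $\Gamma$ can be followed for parameter time $h$, either forward or backward, without leaving the slab. Along this arc the weights change by a bounded factor. By Taylor's theorem, any smooth $f$ satisfies $|\Gamma f| \le 2 h^{-1} \sup |f| + h \sup |\Gamma^2 f|$ at the starting point, where the suprema are taken over the arc. It follows that
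\[
A_k \le C \big( h^{-1} A_{k - 1} + h A_{k + 1} \big) \qquad \text{for } k \ge 1 .
\]
Taking $h = h_0 (A_{k - 1} / A_{k + 1})^{1/2}$ gives $A_k^2 \le C A_{k - 1} A_{k + 1}$. So the sequence $\log A_k + C k^2$ is convex for some $C$, and
\[
A_{M + 2} \le C A_M^{1 - \mu} A_{N - 2}^{\mu} \le C \epsilon^{1/2} t^{3 \mu}, \qquad \mu = \frac{2}{N - 2 - M} .
\]
The lower bound on $N$ ensures that $3 \mu \le \delta / 2$.
\end{proof}

\subsection{Closing the bootstrap argument} \label{sec:closing}
Fix $|\alpha| \le M$. Let $\chi(t)$ be smooth, equal to $0$ for $t \le t_0 + \frac12$ and to $1$ for $t \ge t_0 + 1$. We apply Proposition~\ref{prop:decay} to $v = \chi \Gamma^\alpha \psi$, extended by zero to earlier times. By \eqref{eq:support}, both $v$ and $F = \Box v$ are supported where $1 \le u \le t$, and $\langle \ub \rangle \le C t$ there. We claim that \eqref{eq:hyp} holds with $B = C \epsilon$.

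For $t \le t_0 + 1$, the claim follows from \eqref{eq:local}, because $M + 3 \le N - 2$. For $t \ge t_0 + 1$, the function $F$ is given by \eqref{eq:commuted}. By (N), for $j = 0, 1$ the function $S^j F$ is a linear combination of products that contain a factor $\Gamma^\beta \partial \psi$, and each product is of one of two kinds:
\begin{enumerate}
\item it has three factors, including a factor $\Gamma^\beta \partial \phi$, and its order is at most $M + j$;
\item it has at least four factors, and its order is at most $M + j + 1$.
\end{enumerate}
At most one factor in a product has order greater than $M$. We bound that factor by Lemma~\ref{lem:interpolation}, and the others by \eqref{eq:bootstrap}. When $j = 0$, products of the first kind have no such factor. We obtain
\begin{align}
|F| &\le C \epsilon^{3/2} u^{-3/2 + \delta} \big( t^{-3/2} + t^{-2 + \delta/2} \big) \le C \epsilon^{3/2} \, t^{-3/2} u^{-3/2 + \delta}, \label{eq:F1} \\
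|F| + |S F| &\le C \epsilon^{3/2} \, t^{\delta/2} u^{-3/2 + \delta} \big( t^{-3/2} \langle \ub \rangle^{-3/2 + \delta} + t^{-2} \big) \notag \\
&\le C \epsilon^{3/2} \, t^{-3/2 + \delta/2} u^{-3/2 + \delta} \langle \ub \rangle^{-1/2} . \label{eq:F2}
\end{align}
Since $t \le \rho^2 \le 2 t u$ and $u \ge 1$, these two bounds imply the two conditions in \eqref{eq:hyp}. This proves the claim.

Proposition~\ref{prop:decay} now gives $|\partial \Gamma^\alpha \psi| \le C \epsilon \, t^{-1/2} u^{-3/2 + \delta}$ for $t_0 + 1 \le t \le T$. Together with \eqref{eq:local} and the same estimate for $\phi$, this shows that
\[
A_M (T) \le C \epsilon \le \tfrac12 \epsilon^{1/2} .
\]
By continuity, this bound holds throughout the interval of existence. The continuation criterion then shows that the solution is global. We have proved \eqref{eq:pointwise}, and Lemma~\ref{lem:energy} with $A \le C \epsilon$ gives the first estimate in \eqref{eq:energies}.

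\subsection{Scattering} \label{sec:scattering}
Let $|\alpha| \le M$ and $t \ge t_0 + 1$. On the support of $\psi$ we have
\[
2 u \langle \ub \rangle \ge u + |\ub| \ge |u - \ub| = r \, |1 - c(\theta)| .
\]
As $\frac32 - \delta \ge \frac54$, the bound \eqref{eq:F2} implies that $|\Box \Gamma^\alpha \psi| \le C \epsilon^{3/2} \, t^{-3/2 + \delta/2} u^{-1} (r |1 - c|)^{-1/4}$. By the first claim of Lemma~\ref{lem:transversal},
\[
\Vert \Box \Gamma^\alpha \psi \Vert_{L^2 (\Sigma_t)}^2 \le C \epsilon^3 t^{-3 + \delta} \int_0^{t - 1} \frac{r^{1/2} \, dr}{(t - r)^2} \int_0^{2 \pi} \frac{d\theta}{|1 - c(\theta)|^{1/2}} \le C \epsilon^3 t^{-5/2 + \delta} .
\]
Thus $\Box \Gamma^\alpha \psi$ lies in $L^1_t L^2_{x,y}$, with norm at most $C \epsilon$. The energy inequality for $\Box$ gives the second estimate in \eqref{eq:energies}. Taking $\Gamma^\alpha$ to consist of spatial derivatives, we also see that the Duhamel integral for $\partial \psi$ converges in $H^M$ as $t \to \infty$, which produces $\psi_+$. The same argument applies to $\phi$, and Theorem~\ref{thm:main} is proved. \qed

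\end{document}
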